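# Free-surface inhomogeneous Navier–Stokes flow with large density variations, a large initial surface and critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness of the free boundary problem for the inhomogeneous incompressible Navier–Stokes equations in an unbounded graph domain, in every dimension $d\ge2$. The initial velocity is small in a scaling-critical Besov space. The initial surface has critical regularity and may be arbitrarily large. For $d\le4$ the density may be any function bounded above and away from zero. For $d=3$ it may also vanish on an arbitrary set. In higher dimensions it may have arbitrary contrast, provided its local oscillation is small.

## 1. The problem and the result

Write $(\nabla u)_{ij}=\partial_ju_i$ and $Du=\nabla u+(\nabla u)^T$. We study

$$
\begin{cases}
\partial_t\varrho+u\cdot\nabla\varrho=0,\qquad \operatorname{div}u=0&\text{in }\Omega(t),\\
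\varrho(\partial_tu+u\cdot\nabla u)=\operatorname{div}(Du-PI)&\text{in }\Omega(t),\\
(Du-PI)n=0,\qquad V_{\partial\Omega(t)}=u\cdot n&\text{on }\partial\Omega(t).
\end{cases}\tag{1}
$$

The initial density is $\rho$, the initial velocity is $u_0$, and the initial domain is $\Omega=\{x_d>h(x')\}$. The viscosity is normalized to 1 by dividing the density and pressure by it.

### Previous results

To my knowledge, the best global result for (1) with variable density is that of Mucha, Piasecki and Shibata [1, Theorem 1]. Fix $0<\vartheta<1/2$ and $p>2/\vartheta$, and put $q_0=d/(1+2\vartheta)$, $q_1=d/(1+\vartheta)$, $q_2=d/\vartheta$. They obtain a unique global solution under three smallness conditions:

- $\rho-1$ is small in $L^\infty\cap L^{q_2}$;
- $h$ is small in $W^{2-1/p,q_1}\cap W^{2-1/p,q_2}$;
- $u_0$ is small in the subcritical space $L^{q_0}\cap B^{2-2/p}_{q_1,p}\cap B^{2-2/p}_{q_2,p}$.

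For constant density and a flat initial surface, global well-posedness for small $u_0\in\dot B^{d/q-1}_{q,1}$ is due to Danchin–Hieber–Mucha–Tolksdorf [2], Ogawa–Shimizu [3] and Shibata–Watanabe [4]. The widest range is $d-1<q<2d$, in [4]. Ogawa and Shimizu [5] also treat small non-flat surfaces at critical regularity.

Without a free surface, rough densities with large variations and critical velocities are treated in dimensions two and three in [6–10]. Vacuum is allowed in [9, 10].

### Setting

Fix $d/2<q<d$ and $1\le s<\infty$, and put

$$
\sigma=\frac dq-1\in(0,1),\qquad \alpha=\frac{1-\sigma}2,\qquad q^*=\frac{dq}{d-q}>d,\qquad r=\max(s,q^*).
$$

Besov spaces on $\Omega$ are defined by restriction, and $\dot B^{n/s}_{s,1}(\mathbb R^n)$ is realized in $C_0(\mathbb R^n)$. "Solenoidal" means divergence free, with no boundary condition. Infima and suprema of $\rho$ are essential ones.

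We assume, **with no smallness**, that

$$0\le\rho\in L^\infty(\Omega),\qquad \nabla h\in\dot B^{(d-1)/s}_{s,1}(\mathbb R^{d-1}).$$

We also assume one of the following.

**(I) Arbitrary positive density.** $d\in\{2,3,4\}$, $\inf\rho>0$, and $|q-2|<\delta_1$. Here $\delta_1>0$ depends only on $d$, $\|\nabla h\|_\infty$, $\inf\rho$ and $\sup\rho$.

**(II) Arbitrary vacuum.** $d=3$, $q=2$ and $s\le3$.

**(III) Every dimension $d\ge3$ and every $q\in(d/2,d)$.** Here $\inf\rho>0$, and each point of $\overline\Omega\cup\{\infty\}$ has a neighbourhood on which $\sup\rho\le(1+\delta_2)\inf\rho$. The constant $\delta_2>0$ depends only on $d$ and $q$.

The constants $\delta_1,\delta_2$ are fixed in Proposition 3.

Let $\dot W=\{v\in L^{q^*}(\Omega):\nabla v\in L^q\}$, normed by $\|\nabla v\|_q$. In cases (I) and (III), put

$$\mathcal M=\dot B^{d/r}_{r,1}(\Omega),\qquad \mathcal T=W^{1,q'}(\Omega).$$

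In case (II), let $\mathcal M$ consist of the restrictions of $f\in\dot B^{1/2}_{6,1}(\mathbb R^3)$ with $\nabla f\in L^3$, and let $\mathcal T=\{\phi\in\dot W:\sqrt\rho\,\phi\in L^2\}$.

For a Banach space $Y$, let $\mathcal H^\nu_b(Y)$ be the space of $f:(0,\infty)\to Y$ with finite norm

$$\sum_{k\in\mathbb Z}2^{kb}\,\|f(2^k\cdot)\|_{C^\nu([1,4];Y)}.$$

Replacing the sum by a supremum defines $\mathcal H^\nu_{b,\infty}(Y)$. Elements of these spaces satisfy $\|f(t)\|\lesssim t^{-b}$, and $\mathcal H^\nu_1(Y)\subset L^1(0,\infty;Y)$. Writing $v'=\partial_tv$, define for $\beta\in\{1/8,1/4\}$ the Banach spaces

$$
\mathbb E^\beta=\{v\in\mathcal H^{1+\beta}_\alpha(\dot W):\sqrt\rho\,v'\in\mathcal H^{1/2+\beta}_{\alpha+1/2}(L^q)\},\qquad
\mathbb X^\beta=\{v\in\mathbb E^\beta:\nabla v\in\mathcal H^\beta_1(\mathcal M)\}.
$$

For a matrix field $A$, set

$$D_Av=(\nabla v)A^T+A(\nabla v)^T,\qquad \mathfrak a_A(v,\phi)=\tfrac12\int_\Omega D_Av:D_A\phi=\int_\Omega(D_Av)A:\nabla\phi ,$$

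and write $\mathfrak a=\mathfrak a_I$. Let $v$ be the Lagrangian velocity, $X(t,y)=y+\int_0^tv$ its flow, and $A=\operatorname{cof}\nabla X$. The variational form of (1) is

$$
\begin{cases}
A:\nabla v=0,\\
\int_\Omega\rho v'\cdot\phi+\mathfrak a_A(v,\phi)=0\quad\text{for all }\phi\in\mathcal T\text{ with }A(t):\nabla\phi=0,\\
\|\sqrt\rho\,(v(t)-u_0)\|_q\to0\quad\text{as }t\to0 .
\end{cases}\tag{2}
$$

**Theorem.** *Assume (I), (II) or (III). There are $\varepsilon,c>0$, depending on $d,q,s,h,\rho$, such that the following holds for every solenoidal $u_0$ with*

$$\|u_0\|:=\|u_0\|_{\dot B^{d/q-1}_{q,1}(\Omega)}\le\varepsilon .$$

*(a) Problem (2) has a global solution with $\|v\|_{\mathbb X^{1/4}}\le c\|u_0\|$. The map $u_0\mapsto v$ is Lipschitz.*

*(b) Every element of $\mathbb X^{1/4}$ that solves (2) on an interval $(0,t_*)$ equals $v$ there, whatever its size.*

*(c) Each $X(t)$ is a volume-preserving $C^1$ diffeomorphism of $\Omega$ onto a $C^1$ epigraph $\Omega(t)$. The fields $u=v\circ X^{-1}$ and $\varrho=\rho\circ X^{-1}$, together with a pressure $P$, solve (1). The transport equation holds in distributions, the momentum equation almost everywhere, and the boundary conditions pointwise. Moreover,*

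$$
\int_0^\infty\|(\nabla u,P)\|_\infty\,dt+\sup_{t>0}\Big(t^{1/2}\|u\|_\infty+t\|(\nabla u,P)\|_\infty+t^\alpha\|\nabla u\|_q\Big)\le c\|u_0\|.
$$

### What is new

Each of the three hypotheses of [1] is weakened in every dimension.

1. **Density.** No integrability of $\rho-1$ is needed. For $d\le4$, jumps of any size across arbitrary measurable sets are allowed. For $d=3$, so is vacuum. Condition (III) includes every positive continuous density on $\overline\Omega$ with a positive limit at infinity, and its small $L^\infty$ perturbations.
2. **Surface.** It may be arbitrarily large in a scaling-critical class. This goes beyond [2–5] even for constant density.
3. **Velocity.** Only a critical norm has to be small. By Besov embedding, (I) covers $\dot B^{d/2-1}_{2,1}$ for $d=3,4$, and $\dot B^{2/m-1}_{m,1}$ for every $1\le m<2$ when $d=2$.

The data of [1] are covered. Indeed, $B^{2-2/p}_{q_1,p}\subset\dot B^{d/q_1-1}_{q_1,1}$, and $\nabla h\in W^{1-1/p,q_2}\subset\dot B^{(d-1)/q_2}_{q_2,1}$. Use (III) with $q=q_1$ if $d\ge3$, and (I) with $q\in[q_1,2)$ if $d=2$.

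The solution class here is the critical one. I do not address persistence of the additional regularity assumed in [1], nor the range $q\ge d$ known for constant density.

The proof treats the evolution only in variational form, so the density is never differentiated and no boundary traces are estimated. A resolvent bound gives Hölder regularity in time, in the tradition of Da Prato and Grisvard (see [11]). A stationary estimate then gives $\nabla v\in L^1(\mathcal M)$. Trading time regularity for space regularity through the stationary Stokes system is an idea also used in [6–8].

## 2. Tools on Lipschitz epigraphs

Function spaces are complex, pairings are bilinear, and $^*$ on an operator denotes its transpose. Lebesgue exponents $m,n,k$ lie in $(1,\infty)$. Fix a smooth $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$.

We use the following standard facts (see [12] for Besov spaces).

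- Reflection across the graph is an extension operator, bounded separately for $\|\cdot\|_m$ and $\|\nabla\cdot\|_m$.
- $C_c^\infty(\overline\Omega)$ is dense in $\{v:\nabla v\in L^m\}$ for the gradient seminorm. It is also dense in $\mathcal M$ and in $\mathcal M\cap L^m$.
- $\mathcal M$ is a Banach algebra contained in $C_0(\overline\Omega)$, and $\dot B^{d/s}_{s,1}\subset\mathcal M$.
- $\|f\|_{\dot B^{d/r}_{r,1}}\lesssim\|f\|_r^{1-d/r}\|\nabla f\|_r^{d/r}$.

By the last inequality, $W^{1,r}$ functions with a fixed bounded support embed in $\mathcal M$. Applying it to the Littlewood–Paley blocks $\Delta_jf$ gives the following principle.

**(M)** A linear map that is bounded separately for $\|\cdot\|_m$ and $\|\nabla\cdot\|_m$, for all $m$, is bounded on $\mathcal M$. In particular, bi-Lipschitz changes of variables preserve $\mathcal M$.

### A right inverse of the divergence

We use cone-supported kernels, a device going back to Calderón and Smith. Let

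$$\Gamma=\{x_d\ge(1+\|\nabla h\|_\infty)|x'|\},\qquad K(x)=\omega(x/|x|)\,x/|x|^d,$$

where $\omega\in C^\infty(S^{d-1})$ is supported in $\Gamma$ and has integral 1. Then $\Omega+\Gamma\subset\Omega$. Both $K$ and $\check K(x)=-K(-x)$ have divergence $\delta_0$.

The operators $T_{ij}g=\partial_j\check K_i*g$ are Mikhlin multipliers. The value of $T_{ij}g$ at $x$ depends only on $g$ in $x+\Gamma$, so they act on $L^m(\Omega)$. The matrix $Tg=(T_{ij}g)$ is a gradient with trace $g$. Put

$$(QH)_i=\sum_jT_{ij}H_j,\qquad \Pi=I-Q.$$

**Lemma 1.** *If $H\in L^m(\Omega)$ and $\operatorname{div}H\in L^n(\Omega)$, then $\nabla QH=T\operatorname{div}H$. Hence $\Pi$ is a projection onto solenoidal fields, bounded separately for $\|\cdot\|_m$ and $\|\nabla\cdot\|_m$. Also, $\|\nabla v\|_2\lesssim\|Dv\|_2$ whenever $\nabla v\in L^2$. The constants depend on $\Omega$ only through $\|\nabla h\|_\infty$.*

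*Proof.* Let $\varphi\in C_c^\infty(\Omega)$. The function $T_{ij}^*\varphi=\partial_jK_i*\varphi$ is smooth and lies in every $W^{1,k}$. Its support is contained in $\operatorname{supp}\varphi+\Gamma\subset\Omega$. Therefore

$$\int(QH)_i\,\partial_j\varphi=\int H\cdot\nabla T_{ij}^*\varphi=-\int(T_{ij}\operatorname{div}H)\,\varphi .$$

In particular $\operatorname{div}QH=\operatorname{div}H$. If $H$ is solenoidal, then $QH$ is a constant in $L^m$, hence zero.

Korn's inequality follows by density from the identity, valid for $v\in C_c^\infty$,

$$2\partial_jv_i=\sum_l\big(T_{ll}(Dv)_{ij}+T_{lj}(Dv)_{il}-T_{li}(Dv)_{jl}\big).\qquad\square$$

Let $E$ be a bounded matrix field with divergence-free rows, so that $\operatorname{div}(E^T\phi)=E:\nabla\phi$. Lemma 1 gives

$$N\phi:=Q(E^T\phi),\qquad \nabla N\phi=T(E:\nabla\phi),\qquad \operatorname{div}(\phi+N\phi)=(I+E):\nabla\phi .\tag{3}$$

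Thus $N$ has norm $O(\|E\|_\infty)$ for both $\|\cdot\|_m$ and $\|\nabla\cdot\|_m$. By Piola's identity this applies to $E=\operatorname{cof}\nabla X-I$. This use of both forms of the Lagrangian divergence follows Danchin and Mucha [13].

### Local models

**Lemma 2.** *Let $\epsilon>0$ and an open cover of $\overline\Omega\cup\{\infty\}$ be given. There are finitely many smooth $\chi_i$ subordinate to the cover, and epigraphs $\Omega_i=\{x_d>\ell_i+h_i\}$, such that:*

- *$\sum\chi_i^2=1$ on $\overline\Omega$, and the functions $1-\chi_1,\chi_2,\chi_3,\dots$ have compact support;*
- *$\Omega_i$ coincides with $\Omega$ near $\operatorname{supp}\chi_i$;*
- *$\ell_i$ is affine with slope at most $\|\nabla h\|_\infty+1$, and $\|\nabla h_i\|_{\dot B^{(d-1)/s}_{s,1}}\le\epsilon$.*

*Proof.* By density, $h=h_*+h_1$ with $h_*\in C_c^\infty$ and $\nabla h_1$ as small as we wish. Near infinity use the epigraph of $h_1$. Near an interior point use a half-space.

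Near a boundary point $x_0$, let $\ell$ be the affine Taylor polynomial of $h_*$ at $x_0'$, and use the epigraph of

$$\ell+h_1+\theta(|x'-x_0'|/\tau)(h_*-\ell).$$

The Besov norm is dilation invariant. By rescaling and Taylor's formula, the gradient of the last term therefore has norm $O(\tau)$. Take $\tau$ small and conclude by compactness. $\square$

## 3. The resolvent estimate

Let $V^m$ be the space of solenoidal fields in $W^{1,m}$. In case (II), let $V^2$ instead be the space of solenoidal fields in $\mathcal T$. For $\lambda$ in $\Sigma=\{\lambda\ne0:|\arg\lambda|<3\pi/4\}$, give $V^m$ the norm

$$|\lambda|^{1/2}\|\sqrt\rho\,w\|_m+\|\nabla w\|_m .$$

Define the symmetric operator $L_\lambda:V^m\to(V^{m'})^*$ by

$$\langle L_\lambda w,\psi\rangle=\lambda\int\rho w\cdot\psi+\mathfrak a(w,\psi).$$

**Proposition 3.** *In each of the cases (I)–(III), $L_\lambda:V^q\to(V^{q'})^*$ is invertible, with inverse bounded uniformly in $\lambda\in\Sigma$.*

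*Proof.* **Step 1: the half-space with $\rho=1$, for all $m$.** We use the following theorem of Shibata and Shimizu [14]. For $f\in L^m(\mathbb R^d_+)$ and $\lambda\in\Sigma$, the problem

$$\lambda w-\operatorname{div}(Dw-pI)=f,\qquad\operatorname{div}w=0,\qquad(Dw-pI)n|_{x_d=0}=0$$

has a solution $w=R_\lambda f$, given by formulas independent of $m$, with

$$|\lambda|\|w\|_m+|\lambda|^{1/2}\|\nabla w\|_m+\|(\nabla^2w,\nabla p)\|_m\lesssim\|f\|_m .$$

The function $p-2\partial_dw_d$ has zero trace. Its gradient is therefore an $L^m$ limit of gradients of functions in $C_c^\infty(\mathbb R^d_+)$, and it annihilates $V^{m'}$. Integration by parts gives

$$\langle L_\lambda R_\lambda f,\psi\rangle=\int f\cdot\psi\qquad(\psi\in V^{m'}).$$

In particular $R_\lambda$ is symmetric.

By scaling we may take $|\lambda|=1$. Then $R_\lambda$ maps $L^m$ to $W^{2,m}$. By transposition it maps $(W^{2,m'})^*$ to $L^m$. By complex interpolation it maps $(W^{1,m'})^*$ to $W^{1,m}$.

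Since $L^m$ is dense in $(W^{1,m'})^*$, the map $\Lambda\mapsto R_\lambda(\Lambda\circ\Pi)$ is a bounded right inverse of $L_\lambda$. Injectivity follows from symmetry and surjectivity for the exponent $m'$. By construction, the inverses for different exponents agree on common data.

**Step 2: cases (I) and (II).** For $m=2$, Korn's inequality gives $|\langle L_\lambda w,\bar w\rangle|\gtrsim\|w\|_{V^2}^2$, uniformly in $\lambda\in\Sigma$. The Lax–Milgram lemma proves the assertion for $m=2$ in all three cases. This settles (II).

If $\inf\rho>0$, reflection and $\Pi$ make $V^m$ a retract of $W^{1,m}(\mathbb R^d)$ with the norm $|\lambda|^{1/2}\|w\|_m+\|\nabla w\|_m$. Hence $V^m$ and $(V^{m'})^*$, for $4/3\le m\le4$, are complex interpolation scales with constants independent of $\lambda$.

We now apply Šneĭberg's theorem (see [15, Appendix]). It states that an operator bounded between two complex interpolation scales, and invertible at one interior parameter, is invertible at nearby parameters. The neighbourhood and the bound on the inverse depend only on that parameter, the endpoint norms, and the norm of the given inverse. This gives $\delta_1$ and settles (I).

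**Step 3: local problems in case (III).** Since $d\ge3$, both $2$ and $q$ lie in $(d',d)$, where $d'=d/(d-1)$. Choose a finite set $\mathcal I\subset(d',d)$ that contains $2$ and $q$ and is closed under conjugation. Choose it so that the reciprocals of consecutive elements differ by less than $1/d$.

Apply Lemma 2 to the cover in (III). On $\Omega_i$ choose a density $\rho_i$ that equals $\rho$ on $\operatorname{supp}\chi_i$ and satisfies $c_i\le\rho_i\le(1+\delta_2)c_i$ for a constant $c_i>0$. Let $L_i$ be the corresponding operator, and write $L=L_\lambda$.

The volume-preserving shear $\Psi(y)=y+h_i(y')e_d$ maps the half-space $\mathbb H_i=\{y_d>\ell_i\}$ onto $\Omega_i$. Apply (3) with $E=\operatorname{cof}\nabla\Psi-I$. The map $w\mapsto(I+N)(w\circ\Psi)$ then identifies $V^m(\Omega_i)$ with $V^m(\mathbb H_i)$.

Under this identification, $L_i$ differs in norm by $O(\epsilon)+O(\delta_2)$ from a rotated copy of the operator of Step 1 with parameter $c_i\lambda$. Choose $\delta_2=\delta_2(d,q)$ small, and then $\epsilon$ small. A Neumann series inverts $L_i$ for all $m\in\mathcal I$, consistently and uniformly in $\lambda$.

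**Step 4: gluing.** Call an operator *smoothing* if it is bounded from exponent $m$ to exponent $n$, uniformly in $\lambda$, whenever $m,n\in\mathcal I$ and $|1/m-1/n|<1/d$. Here $(V^{m'})^*$ counts as a space of exponent $m$. Put $\iota w=(|\lambda|^{1/2}w,\nabla w)$, and define

$$J_iw=\Pi_{\Omega_i}(\chi_iw)\quad(w\in V^m(\Omega)),\qquad \tilde J_i\psi=\Pi_\Omega(\chi_i\psi)\quad(\psi\in V^m(\Omega_i)).$$

The function $g=w\cdot\nabla\chi_i$ has bounded support, and $m>d'$. So Lemma 1 gives $Q(\chi_iw)=\check K*g$, and

$$\iota J_iw-\chi_i\iota w=\big(-|\lambda|^{1/2}\check K*g,\ \ w\otimes\nabla\chi_i-Tg\big).$$

This expression is smoothing. For the first component, use the Hardy–Littlewood–Sobolev inequality and $1/m\le1/n+1/d<1$. For the second, use $\|w\|_{m^*}\lesssim\|\nabla w\|_m$ and $n\le m^*$. The same holds for $\tilde J_i$.

The forms defining $L$ and $L_i$ are bounded bilinear expressions in $\iota w$ and $\iota\psi$, with the same coefficients on $\operatorname{supp}\chi_i$. It follows that $L_iJ_i-\tilde J_i^*L$ and $\sum\tilde J_iJ_i-I$ are smoothing. Therefore

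$$I=\mathcal P_0L+\mathcal K,\qquad \mathcal P_0=\sum_i\tilde J_iL_i^{-1}\tilde J_i^*,$$

with $\mathcal K$ smoothing. Put $\mathcal P=\sum_{j<|\mathcal I|}\mathcal K^j\mathcal P_0$ and $\mathcal Z=\mathcal K^{|\mathcal I|}$. Iteration and transposition give

$$I=\mathcal PL+\mathcal Z,\qquad I=L\mathcal P^*+\mathcal Z^*,$$

and $\mathcal Z:V^m\to V^n$ is uniformly bounded for all $m,n\in\mathcal I$.

If $w\in V^q$ and $Lw=0$, then $w=\mathcal Zw\in V^2$, so $w=0$ by Step 2.

Given $\Lambda\in(V^{q'})^*$, Step 2 provides $w_1\in V^2$ with $Lw_1=\mathcal Z^*\Lambda$. Then $w_1=\mathcal P\mathcal Z^*\Lambda+\mathcal Zw_1\in V^q$. Thus $w=\mathcal P^*\Lambda+w_1$ solves $Lw=\Lambda$, with a uniform bound. $\square$

## 4. The stationary problem

Given $G=(F,g)\in L^2$, we seek $U=(\nabla v,p)\in L^2$ with

$$\int_\Omega(Dv-pI):\nabla\phi=\int_\Omega F:\nabla\phi\quad(\phi\in C_c^\infty(\overline\Omega)),\qquad \operatorname{div}v=g.\tag{4}$$

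On any Lipschitz epigraph there is a unique solution $U=\mathcal SG$. Indeed, write $\nabla v=Tg+\nabla v_1$ with $v_1$ solenoidal. Korn's inequality and Lax–Milgram determine $\nabla v_1$, and then $p=T^*(Dv-F)$.

**Proposition 4.** *For our domain $\Omega$, the operator $\mathcal S$ is bounded on every $L^m$ and on $\mathcal M$.*

It suffices to prove the bounds for $G\in C_c^\infty(\overline\Omega)$. By density, the resulting extensions agree on intersections of these spaces.

*Proof.* **Step 1: the half-space.** By the formulas above, for the $L^m$ bound we may take $g=0$ and estimate only $\nabla v$. For $\lambda>0$, let $w_\lambda$ solve the resolvent problem with density 1 and right side $\psi\mapsto\int F:\nabla\psi$. By Step 1 of Proposition 3,

$$\lambda^{1/2}\|w_\lambda\|_k+\|\nabla w_\lambda\|_k\lesssim\|F\|_k\qquad(k=2,m).$$

The fields $\Pi\phi$, $\phi\in C_c^\infty(\overline\Omega)$, are dense among solenoidal fields for the seminorm $\|\nabla\cdot\|_2$. Hence $\nabla w_\lambda\rightharpoonup\nabla v$ as $\lambda\to0$, and $\|\mathcal SG\|_m\lesssim\|G\|_m$.

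Tangential difference quotients give $\|\partial_jU\|_m\lesssim\|\nabla G\|_m$ for $j<d$. The equation $\operatorname{div}v=g$ then controls $\partial_d^2v_d$. The equation $\Delta v+\nabla g-\nabla p=\operatorname{div}F$ controls $\partial_d^2v_j$ for $j<d$, and $\partial_dp$. So $\|\nabla\mathcal SG\|_m\lesssim\|\nabla G\|_m$, and (M) gives the bound on $\mathcal M$.

**Step 2: the domains $\Omega_i$ of Lemma 2.** Choose $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R)$ and $\varphi(0)=1$. The series

$$H(y)=\sum_j\varphi\big(2^j(y_d-\ell_i(y'))\big)\,\Delta_jh_i(y')$$

converges modulo constants. It defines an extension of $h_i$ from $\partial\mathbb H_i$, where $\mathbb H_i=\{y_d>\ell_i\}$, with $\|\nabla H\|_{\dot B^{d/s}_{s,1}}\lesssim\epsilon$.

The map $y\mapsto y+H(y)e_d$ is bi-Lipschitz from $\mathbb H_i$ onto $\Omega_i$. It transforms (4) into the half-space problem, with coefficients perturbed by $O(\epsilon)$ in the algebra $\mathcal M$. For small $\epsilon$, a Neumann series shows that $\mathcal S_i=\mathcal S_{\Omega_i}$ is bounded on $\mathcal M$ and on any prescribed finite family of spaces $L^n$.

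**Step 3: a cutoff identity.** Suppose that $\chi$ or $1-\chi$ belongs to $C_c^\infty$, and that two Lipschitz epigraphs $O,O'$ coincide near $\operatorname{supp}\chi$. Let $B\subset O$ be a bounded Lipschitz domain containing $O\cap\operatorname{supp}\nabla\chi$. We claim that

$$\chi\,\mathcal S_OG=\mathcal S_{O'}(\chi G+G_1)+G_2,\qquad \|(G_1,G_2)\|_{W^{1,k}}\lesssim\|(G,\mathcal S_OG)\|_{L^k(B)}\tag{5}$$

for $k\ge2$, where $G_1,G_2$ have a fixed bounded support.

Write $\mathcal S_OG=(\nabla v,p)$ with $\int_Bv=0$, and put $f=(F-Dv+pI)\nabla\chi$. Testing (4) with $\chi e_j$ or $(1-\chi)e_j$ shows that $\int f=0$.

By Bogovskiĭ's theorem [16, Theorem III.3.1], a mean-zero $L^k$ function on a bounded Lipschitz domain is the divergence of a $W^{1,k}_0$ field, with the corresponding estimate. Applied in a bounded subdomain of $O'$, this gives $F_0$ with $-\operatorname{div}F_0=f$ and $\|F_0\|_{W^{1,k}}\lesssim\|f\|_k$.

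Testing (4) with $\chi\phi$ shows that $(\chi v,\chi p)$ solves (4) on $O'$ with data $\chi G+G_1$, where

$$G_1=(F_0+v\otimes\nabla\chi+\nabla\chi\otimes v,\ \ v\cdot\nabla\chi).$$

Take $G_2=(-v\otimes\nabla\chi,0)$. Poincaré's inequality completes the proof of (5).

**Step 4: conclusion.** Let either $Y=L^m$ with $m\ge2$, or $Y=\mathcal M$ and $m=r$. Apply (5), with one large $B$, to each term of $U=\sum\chi_i(\chi_iU)$. Step 2 and Sobolev embedding give

$$\|U\|_Y\lesssim\|G\|_Y+\|U\|_{L^m(B)},\qquad \|U\|_{L^n(B)}\lesssim\|G\|_Y+\|U\|_{L^k(B)}.$$

The second estimate holds along a fixed finite chain of exponents from $2$ to $m$, with $0\le1/k-1/n<1/d$ at each step. Hence

$$\|U\|_Y\lesssim\|G\|_Y+\|U\|_{L^2(B)}.$$

To bound the last term, split $G=(1-\chi_1^2)G+\chi_1^2G$. The first part has bounded support, so the $L^2$ theory applies to it. For the second part, use (5) with $O=\Omega_1$ and $O'=\Omega$:

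$$\mathcal S(\chi_1^2G)=\chi_1\mathcal S_1(\chi_1G)-\mathcal SG_1-G_2 .$$

Each term on the right is $O(\|G\|_Y)$ in $L^2(B)$. This proves the bound on $Y$.

Finally, two solutions of (4) satisfy

$$\int(F:\nabla\tilde v-g\tilde p)=\int(\tilde F:\nabla v-\tilde gp).$$

So the case $m<2$ follows by duality. $\square$

Now let $A=I+E$ with $\|E\|_{\mathcal M}$ small. In (4), replace $Dv-pI$ by $(D_Av-pI)A$, and $\operatorname{div}v$ by $A:\nabla v$. The new problem reads $U=\mathcal S(G+\mathcal L_EU)$, where $\mathcal L_E$ is multiplication by a polynomial in $E$ without constant term. Its solution operator is

$$\mathcal S_A=\sum_{j\ge0}(\mathcal S\mathcal L_E)^j\mathcal S .\tag{6}$$

The series converges on $\mathcal M$, $L^{q^*}$, $L^{q'}$ and $L^{(q^*)'}$.

For a vector field $f$ on $\Omega$, extended by zero, write $(K*f)_{ij}=K_j*f_i$.

**Corollary 5.** *If $f\in L^q\cap L^{q^*}$, then*

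$$\|K*f\|_{\mathcal M}\lesssim\|f\|_q^{1-\sigma}\|f\|_{q^*}^\sigma.\tag{7}$$

*Suppose also that $v\in\dot W$, that $A:\nabla v=0$, and that $\int f\cdot\phi+\mathfrak a_A(v,\phi)=0$ for all $\phi\in W^{1,q'}$ with $A:\nabla\phi=0$. Then $\mathcal S_A(K*f,0)=(\nabla v,p)$ for some $p$, and*

$$\int f\cdot\phi+\int(D_Av-pI)A:\nabla\phi=0\qquad(\phi\in C_c^\infty(\overline\Omega)).\tag{8}$$

*Proof.* Bernstein's inequality gives

$$2^{jd/r}\|\Delta_j(K*f)\|_r\lesssim\min\big(2^{j\sigma}\|f\|_q,\ 2^{j(\sigma-1)}\|f\|_{q^*}\big).$$

Summing over $j$ proves (7). In case (II) we also use $\|\nabla K*f\|_3\lesssim\|f\|_3$.

The field $F=K*f$ belongs to $L^{q^*}$, is supported in $\overline\Omega$, and has divergence $f$ on $\mathbb R^d$. So $\int_\Omega F:\nabla\phi=-\int_\Omega f\cdot\phi$.

Put $(\nabla\tilde v,p)=\mathcal S_A(F,0)$. For a matrix field $G\in C_c^\infty(\Omega)$, let

$$(\nabla\phi,\pi)=\mathcal S_A(G,0)\in L^{q'}\cap L^{(q^*)'}.$$

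The Sobolev exponent of $(q^*)'$ is $q'$. So we may normalize $\phi$ to lie in $W^{1,q'}$, and it is then an admissible test function. By density, the equation for $\phi$ may be tested with $v$ and $\tilde v$, and the equation for $\tilde v$ with $\phi$. Hence

$$\int G:\nabla v=\mathfrak a_A(v,\phi)=-\int f\cdot\phi=\int F:\nabla\phi=\mathfrak a_A(\tilde v,\phi)=\int G:\nabla\tilde v .$$

Thus $\nabla v=\nabla\tilde v$, and (8) follows. $\square$

## 5. The linear evolution problem

Differentiation maps $\mathcal H^{\nu+1}_b$ to $\mathcal H^\nu_{b+1}$. A bounded bilinear product maps $\mathcal H^\nu_{b,\infty}\times\mathcal H^\nu_c$ to $\mathcal H^\nu_{b+c}$. Both facts are immediate from the definition.

**Lemma 6.** *Let $\mathfrak m:\Sigma\to\mathcal L(Y,Z)$ be holomorphic, with $\|\mathfrak m(\lambda)\|\lesssim|\lambda|^{-\mu}$ for some $\mu>0$. Let $\kappa$ be its inverse Laplace transform. If $b<1$, and $\nu$ and $\nu+\mu$ are positive non-integers, then*

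$$f\mapsto\kappa*f=\int_0^t\kappa(t-\tau)f(\tau)\,d\tau$$

*is bounded from $\mathcal H^\nu_b(Y)$ to $\mathcal H^{\nu+\mu}_{b-\mu}(Z)$.*

*Proof.* Compute $\kappa(t)$ on the contour formed by the rays $\arg\lambda=\pm2\pi/3$ and an arc of radius $1/t$. This gives $\|\kappa^{(l)}(t)\|\lesssim t^{\mu-1-l}$ for every integer $l\ge0$.

Take $\zeta\in C_c^\infty(1/4,8)$ equal to 1 on $[1/2,5]$. On $[1,4]$, each derivative of $\kappa*((1-\zeta)f)$ is bounded by a multiple of $\int_0^{1/2}\|f\|$.

To estimate $\kappa*(\zeta f)$ on $[1,4]$, we may replace $\kappa$ by $\tilde\kappa=\theta(t/8)\kappa$, extended by zero to $t<0$. Let $\delta_\tau$ denote the difference with step $\tau\in(0,1)$, and fix an integer $l>\mu+\nu$. Splitting the integral at $|t|=2l\tau$ gives $\|\delta_\tau^l\tilde\kappa\|_{L^1}\lesssim\tau^\mu$. Hence

$$\|\delta_\tau^{2l}(\tilde\kappa*\zeta f)\|_\infty\le\|\delta_\tau^l\tilde\kappa\|_{L^1}\|\delta_\tau^l(\zeta f)\|_\infty\lesssim\tau^{\mu+\nu}\|\zeta f\|_{C^\nu}.$$

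By the difference characterization of Hölder spaces, this bounds the $C^{\mu+\nu}$ norm.

The bounds on $\kappa$ are scale invariant. With $c_j=2^{jb}\|f(2^j\cdot)\|_{C^\nu([1,4])}$, we therefore have

$$2^{k(b-\mu)}\|(\kappa*f)(2^k\cdot)\|_{C^{\nu+\mu}([1,4])}\lesssim\sum_{j\le k+2}2^{(j-k)(1-b)}c_j .$$

Sum over $k$, using $b<1$. $\square$

Put $\mathbb F^\beta=\mathcal H^{1/2+\beta}_{\alpha+1/2}(L^q)\times\mathcal H^{1+\beta}_\alpha(L^q)$.

**Proposition 7.** *For $(f,F)\in\mathbb F^\beta$ and solenoidal $u_0\in\dot B^\sigma_{q,1}(\Omega)$, there is a unique solenoidal $w\in\mathbb E^\beta$ such that*

$$\int\rho w'\cdot\psi+\mathfrak a(w,\psi)=\int\sqrt\rho\,f\cdot\psi+\int F:\nabla\psi\qquad(\psi\in V^{q'},\ t>0)\tag{9}$$

*and $\|\sqrt\rho\,(w(t)-u_0)\|_q\to0$ as $t\to0$. It satisfies*

$$\|w\|_{\mathbb E^\beta}\lesssim\|u_0\|+\|(f,F)\|_{\mathbb F^\beta}.$$

*The solution is causal: its values on $(0,t)$ depend only on $u_0$ and on the forcing on $(0,t)$.*

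*Proof.* First let $u_0=0$. Let $\mathcal R(\lambda)(f,F)$ be $L_\lambda^{-1}$ applied to the right side of (9). It is holomorphic in $\lambda$. By Proposition 3,

$$\|\nabla\mathcal R(\lambda)(f,F)\|_q+|\lambda|^{1/2}\|\sqrt\rho\,\mathcal R(\lambda)(f,F)\|_q\lesssim|\lambda|^{-1/2}\|f\|_q+\|F\|_q .$$

Let $W$ be the convolution of $(f,F)$ with the inverse Laplace transform of $\lambda^{-1}\mathcal R(\lambda)$. Lemma 6 applies because $\alpha+1/2<1$. For $W$, the orders $\mu$ are $3/2$ on $f$ and $1$ on $F$. For $\sqrt\rho\,W$ they are $2$ and $3/2$. We obtain

$$W\in\mathcal H^{2+\beta}_{\alpha-1}(\dot W),\qquad \sqrt\rho\,W\in\mathcal H^{5/2+\beta}_{\alpha-3/2}(L^q).$$

Thus $w=W'$ belongs to $\mathbb E^\beta$, and $\|\sqrt\rho\,w(t)\|_q\lesssim t^{1/2-\alpha}\to0$. Its Laplace transform is $\mathcal R(\lambda)(\hat f,\hat F)$, which proves (9).

The Laplace transform of the difference of two solutions lies in $V^q$ and is annihilated by $L_\lambda$. This proves uniqueness.

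For general $u_0$, take an extension $\tilde u_0$ of comparable norm and put $b_j=\Pi(\Delta_j\tilde u_0|_\Omega)$. Then $\sum b_j=u_0$ in $L^d$, and

$$\sum_j\big(2^{j\sigma}\|b_j\|_q+2^{j(\sigma-1)}\|\nabla b_j\|_q\big)\lesssim\|u_0\|.$$

Since $2\alpha=1-\sigma$, the $\mathbb E^\beta$ norm of $\theta(4^jt)b_j$ is bounded by a multiple of the $j$th summand. So the solenoidal field $w_0=\sum_j\theta(4^jt)b_j$ satisfies $\|w_0\|_{\mathbb E^\beta}\lesssim\|u_0\|$. Also,

$$\|w_0(t)-u_0\|_q\lesssim\sum_{4^jt\ge1}\|b_j\|_q\lesssim t^{\sigma/2}\|u_0\|.$$

Apply the first part to $w-w_0$, with forcing $(f-\sqrt\rho\,w_0',\,F-Dw_0)$. $\square$

## 6. Proof of the theorem

Fix $\beta\in\{1/8,1/4\}$ and omit it from the names of the spaces. Let $z\in\mathbb X$ be complex valued, with $\|z\|_{\mathbb X}<\eta$ for a small $\eta$. Put

$$A=I+E=\operatorname{cof}\Big(I+\int_0^t\nabla z\Big).$$

With this $A$, problem (2) is linear in $v$. We call it $(2)_z$.

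**Step 1: the coefficients.** We claim that

$$\|E\|_{\mathcal H^{1+\beta}_{0,\infty}(\mathcal M)}+\|E'\|_{\mathcal H^{1/2+\beta}_{1/2}(L^d)}\lesssim\eta .\tag{10}$$

The first bound follows from $\nabla z\in\mathcal H^\beta_1(\mathcal M)\subset L^1(\mathcal M)$ and the algebra property.

For the second, apply $\|g\|_d\le\|g\|_q^{q/d}\|g\|_\infty^{1-q/d}$ to $\nabla z(2^k\cdot)$ and to its second differences in time. These differences have order $1+\beta$ in $L^q$ and order $\beta$ in $L^\infty$. They therefore have order $\beta+q/d>\beta+1/2$ in $L^d$. The resulting weight is $\alpha q/d+1-q/d=1/2$. Thus

$$\|\nabla z\|_{\mathcal H^{1/2+\beta}_{1/2}(L^d)}\lesssim\|z\|_{\mathbb X}.$$

Since $E'$ is linear in $\nabla z$, with coefficients polynomial in $\int_0^t\nabla z$, this proves (10).

**Step 2: fixing the constraint.** In cases (I) and (III), define $N(t)$ by (3). In case (II), use the local Piola transform $N\phi=E^T\phi$ instead. In that case

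$$\|\nabla N\phi\|_2\lesssim(\|E\|_\infty+\|\nabla E\|_3)\|\nabla\phi\|_2 .$$

In every case $N(t)$ has norm $O(\eta)$ on $\dot W$ and on $\mathcal T$, and $\operatorname{div}((I+N)\phi)=A:\nabla\phi$.

There are operators $N_0,N_1$ with

$$\sqrt\rho\,N\phi=N_0(\sqrt\rho\,\phi),\qquad \nabla N\phi=N_1\nabla\phi .$$

They are linear in $E$, with norm $O(\|E\|_{\mathcal M})$ on $L^q$ and $L^{q'}$. Explicitly:

- In cases (I) and (III), $N_0g=\sqrt\rho\,Q(E^Tg/\sqrt\rho)$ and $N_1G=T(E:G)$.
- In case (II), $N_0g=E^Tg$ and $N_1G=\nabla(E^TJG)$, where $J:L^2\to\dot W$ is a bounded left inverse of $\nabla$.

Put $M_i=(I+N_i)^{-1}$. By (10), $M_i^*-I$ has norm $O(\eta)$ in $\mathcal H^{1+\beta}_{0,\infty}(\mathcal L(L^q))$.

For $v\in\mathbb E$ we have

$$\sqrt\rho\,(Nv)'=N_0(\sqrt\rho\,v')+\sqrt\rho\,Q(E'^Tv),$$

with $Q$ omitted in case (II). Since $1/d+1/q^*=1/q$, estimate (10) bounds $E'^Tv$ in $\mathcal H^{1/2+\beta}_{\alpha+1/2}(L^q)$. Hence

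$$\|Nv\|_{\mathbb E}\lesssim\eta\|v\|_{\mathbb E},\tag{11}$$

and $I+N$ is invertible on $\mathbb E$. It preserves initial values, because

$$\|Nv(t)\|_q\lesssim\|E(t)\|_d\|v(t)\|_{q^*}\lesssim t^{1/2-\alpha}\|v\|_{\mathbb E}.$$

**Step 3: solving $(2)_z$.** Set $w=(I+N)v$ and $\psi=(I+N(t))\phi$. The constraint on $v$ becomes $\operatorname{div}w=0$. As $\phi$ ranges over the test functions in (2), $\psi$ ranges over $V^{q'}$. Moreover $\sqrt\rho\,\phi=M_0(\sqrt\rho\,\psi)$ and $\nabla\phi=M_1\nabla\psi$.

So $(2)_z$ is equivalent to (9) with initial value $u_0$ and forcing

$$\mathcal F_zw=\Big(\sqrt\rho\,w'-M_0^*(\sqrt\rho\,v'),\ \ Dw-M_1^*\big((D_Av)A\big)\Big),\qquad v=(I+N)^{-1}w .$$

By (10) and (11), $\|\mathcal F_zw\|_{\mathbb F}\lesssim\eta\|w\|_{\mathbb E}$.

Let $\mathcal G_zw$ be the solution of (9) with forcing $\mathcal F_zw$ and zero initial value. For small $\eta$, the operator $\mathcal G_z$ is causal and has norm at most $1/2$ on the solenoidal fields in $\mathbb E$. A Neumann series gives a unique solution $v=\Phi(z)\in\mathbb E$ of $(2)_z$. It is linear in $u_0$ and satisfies $\|v\|_{\mathbb E}\lesssim\|u_0\|$.

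**Step 4: the Lipschitz bound.** By the definition of $\mathbb E$ and Sobolev embedding,

$$\rho v'\in\mathcal H^\beta_{\alpha+1/2}(L^q)\cap\mathcal H^\beta_{\alpha+1}(L^{q^*}).$$

Apply (7) to $\rho v'$ and to its time differences. Since $\alpha+\frac12+\frac\sigma2=1$, we get

$$\|K*(\rho v')\|_{\mathcal H^\beta_1(\mathcal M)}\lesssim\|v\|_{\mathbb E}.$$

At each time, Corollary 5 gives

$$(\nabla v,p)=\mathcal S_A\big(K*(\rho v'),0\big).\tag{12}$$

By (10), the series (6) converges as an operator on $\mathcal H^\beta_1(\mathcal M)$. Therefore

$$\|\Phi(z)\|_{\mathbb X}+\|p\|_{\mathcal H^\beta_1(\mathcal M)}\le c_0\|u_0\|\qquad\text{for }\|z\|_{\mathbb X}<\eta .\tag{13}$$

Choose $\eta$ and $c_0$ to work for both values of $\beta$.

**Step 5: the fixed point.** The map $z\mapsto E$ is a continuous polynomial for the norms in (10). Each operator in Steps 2–4 is obtained from $E$ by bounded multilinear operations and uniformly convergent Neumann series. Hence $\Phi$ is holomorphic from the ball $\{\|z\|_{\mathbb X}<\eta\}$ into $\mathbb X$.

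By (13) and Cauchy's estimate, $\Phi$ has Lipschitz constant at most $2c_0\|u_0\|/\eta$ on the closed ball of radius $\eta/2$. If $\varepsilon\le\eta/(8c_0)$, then $\Phi$ maps this ball into itself with Lipschitz constant at most $1/4$. Its fixed point $v$ solves (2), and

$$\|v\|_{\mathbb X}\le c_0\|u_0\|\le\eta/8 .$$

Uniqueness for $(2)_z$ shows that the iterates $\Phi^j(0)$ are real and do not depend on $\beta$. The same is therefore true of $v$. For two initial velocities, linearity of $\Phi$ in $u_0$ gives

$$\|v-\tilde v\|_{\mathbb X}\le\tfrac14\|v-\tilde v\|_{\mathbb X}+c_0\|u_0-\tilde u_0\|.$$

This proves (a).

**Step 6: uniqueness.** We first show that uniqueness for $(2)_z$ is local in time. Suppose that $\tilde v\in\mathbb E$ solves $(2)_z$ on $(0,t_1)$, and put $w=(I+N)(\tilde v-\Phi(z))$. For $t_2<t_1$, take a smooth $\zeta$ equal to 1 on $[0,t_2]$ and supported in $[0,t_1)$.

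Then $\zeta w\in\mathbb E$ is solenoidal. It solves (9) with zero initial value and forcing $\zeta\mathcal F_zw+(\zeta'\sqrt\rho\,w,0)$. On $(0,t_2)$ this forcing equals $\mathcal F_z(\zeta w)$. By causality, $\zeta w=\mathcal G_z^j(\zeta w)$ on $(0,t_2)$ for every $j$, so $w=0$ there. Thus $\tilde v=\Phi(z)$ on $(0,t_1)$.

Now let $\tilde v\in\mathbb X^{1/4}$ solve (2) on $(0,t_*)$, and put $e=\tilde v-v$. Let $t_0\in[0,t_*]$ be maximal with $e=0$ on $(0,t_0)$, and suppose that $t_0<t_*$. We claim that

$$e_\tau=\theta\big((t-t_0)/\tau\big)\,e\longrightarrow0\quad\text{in }\mathbb X^{1/8}\text{ as }\tau\to0 .$$

If $t_0>0$, the functions $e$, $\sqrt\rho\,e$ and $\nabla e$ vanish for $t\le t_0$. Near $t_0$ they belong to $C^{5/4}(\dot W)$, $C^{7/4}(L^q)$ and $C^{1/4}(\mathcal M)$ respectively. Hence $\|e_\tau\|_{\mathbb X^{1/8}}=O(\tau^{1/8})$.

If $t_0=0$, then $\sqrt\rho\,e=\int_0^t\sqrt\rho\,e'$ belongs to $\mathcal H^{7/4}_{\alpha-1/2}(L^q)$, by Lemma 6. The product rule bounds $\|e_\tau\|_{\mathbb X^{1/8}}$ by the tails $2^k\le2\tau$ of convergent series. This proves the claim.

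Fix $\tau$ so small that $t_1=t_0+\tau<t_*$ and $z=v+e_\tau$ satisfies $\|z\|_{\mathbb X^{1/8}}\le\eta/2$. On $(0,t_1)$ we have $z=\tilde v$. By local uniqueness and induction, $\Phi^j(z)=\tilde v$ on $(0,t_1)$ for all $j$. Since $\Phi^j(z)\to v$, this contradicts the maximality of $t_0$. This proves (b).

**Step 7: Eulerian variables.** We have $\partial_t\det\nabla X=A:\nabla v=0$, so $\det\nabla X=1$ and $A=(\nabla X)^{-T}$. By (13), $\nabla X$ is continuous and $\|\nabla X-I\|_\infty\lesssim\varepsilon$. Also,

$$\|v(t)\|_\infty\lesssim\|v(t)\|_{q^*}^{q/d}\|\nabla v(t)\|_\infty^{1-q/d}\lesssim t^{-1/2}\|u_0\|.$$

By reflection, $X(t)-\mathrm{id}$ extends to a bounded map on $\mathbb R^d$ with Lipschitz constant $O(\varepsilon)$. After decreasing $\varepsilon$, the map $X(t)$ is bi-Lipschitz. The horizontal part of $y'\mapsto X(t,y',h(y'))$ is then a $C^1$ diffeomorphism of $\mathbb R^{d-1}$. So $\Omega(t)=X(t,\Omega)$ is the epigraph of a $C^1$ function $h_t$. The transport equation and the kinematic condition hold by construction.

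Take $p$ from (12) and put $P=p\circ X^{-1}$. The constraint gives $\operatorname{div}u=0$. Changing variables in (8) gives

$$\int_{\Omega(t)}\varrho(\partial_tu+u\cdot\nabla u)\cdot\phi+(Du-PI):\nabla\phi=0\qquad(\phi\in C_c^1(\mathbb R^d)),$$

where $\varrho(\partial_tu+u\cdot\nabla u)=(\rho v')\circ X^{-1}\in L^{q^*}$.

Interior Stokes regularity gives $u(t)\in W^{2,q^*}_{\rm loc}$ and $P(t)\in W^{1,q^*}_{\rm loc}$. So the momentum equation holds almost everywhere.

The stress is continuous up to the boundary. Testing with $\phi\,\theta((x_d-h_t(x'))/\tau)$ and letting $\tau\to0$ gives $(Du-PI)n=0$ pointwise.

The estimate in (c) follows from (13) and the bound on $\|v\|_\infty$ above. $\blacksquare$

## References

1. P. B. Mucha, T. Piasecki, Y. Shibata, *Free boundary problem for inhomogeneous Navier–Stokes equations*, arXiv:2512.08039.
2. R. Danchin, M. Hieber, P. B. Mucha, P. Tolksdorf, *Free boundary problems via Da Prato–Grisvard theory*, arXiv:2011.07918.
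3. T. Ogawa, S. Shimizu, *Maximal $L^1$-regularity and free boundary problems for the incompressible Navier–Stokes equations in critical spaces*, J. Math. Soc. Japan 76 (2024), 593–672.
4. Y. Shibata, K. Watanabe, *Maximal $L_1$-regularity of the Navier–Stokes equations with free boundary conditions via a generalized semigroup theory*, arXiv:2311.04444.
5. T. Ogawa, S. Shimizu, *Free boundary problems of the incompressible Navier–Stokes equations with non-flat initial surface in the critical Besov space*, Math. Ann. (2024).
6. P. Zhang, *Global Fujita–Kato solution of 3-D inhomogeneous incompressible Navier–Stokes system*, Adv. Math. 363 (2020).
7. R. Danchin, S. Wang, *Global unique solutions for the inhomogeneous Navier–Stokes equation with only bounded density, in critical regularity spaces*, arXiv:2201.11011.
8. R. Danchin, *Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation*, arXiv:2404.02541.
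9. T. Hao, F. Shao, D. Wei, Z. Zhang, *Global well-posedness of inhomogeneous Navier–Stokes equations with bounded density*, arXiv:2406.19907.
10. S. Škondrić, A. Violini, *On Lions' density patch problem at a critical level of regularity*, arXiv:2604.16017.
11. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
12. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
13. R. Danchin, P. B. Mucha, *Incompressible flows with piecewise constant density*, Arch. Ration. Mech. Anal. 207 (2013), 991–1023.
14. Y. Shibata, S. Shimizu, *On the maximal $L_p$-$L_q$ regularity of the Stokes problem with first order boundary condition; model problems*, J. Math. Soc. Japan 64 (2012), 561–626.
15. P. Auscher, S. Bortz, M. Egert, O. Saari, *Nonlocal self-improving properties: a functional analytic approach*, Tunis. J. Math. 1 (2019), 151–183.
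16. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
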